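\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The exact type of interpolation]{The exact type of interpolation in weighted spaces of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

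\begin{abstract}
For a subharmonic weight $p$ and a sequence $V$, we compute the infimum of the numbers $\tau$ such that all data of size $O(e^{\sigma p})$ on $V$ are interpolated by entire functions of size $O(e^{\tau p})$. It equals the lower bound given by the Poisson--Jensen formula. No growth condition on $p$ is needed, only a Dini-type bound on its gradient, and we show that this bound cannot be dropped. When $\ln p(e^r)$ is convex and $\ln p(r)$ is concave, we also describe by counting functions the multiplicity varieties on which one can interpolate with no increase of type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\ge1$ be subharmonic in the plane, and let $A_p(\C)$ be the algebra of entire functions which are $O(e^{\tau p})$ for some $\tau$. A discrete variety $V=\{(z_j,m_j)\}$ is interpolating for $A_p(\C)$ if, for every $\sigma$, all data of size $O(e^{\sigma p})$ on $V$ are taken by functions of this algebra.

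Such varieties were described geometrically by Berenstein and Li \cite{BL} for radial doubling weights, by Massaneda, Ortega-Cerd\`a and Ouna\"{\i}es \cite{MOO} for $|\Im z|+\ln(1+|z|^2)$, and by Massaneda and Ortega-Cerd\`a \cite{MO} for $|\Im z|$. The main theorem of Ouna\"{\i}es \cite[Theorem 1.13]{Ou} deals with radial weights such as $e^{|z|}$, for which $\ln p(e^r)$ is convex and $\ln p(r)$ is concave. With $\psi=p/p'$ and $N$ the integrated counting function, it states that $V$ is interpolating if and only if
\[
N\bigl(z_j,\max(\psi(|z_j|),e)\bigr)=O(p(z_j)).
\]

These theorems decide whether the least type $\tau_V(\sigma)$ needed to interpolate data of type $\sigma$ is finite. Our aim is to find its value. The Poisson--Jensen formula gives a lower bound $J_V(\sigma)$, which compares $V$ with $p$ in bounded domains. We prove in Theorem \ref{main} that
\[
\tau_V(\sigma)=J_V(\sigma)\qquad\text{for every sequence $V$ and every }\sigma\ge0.
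\]
Moderate multiplicities are also allowed. The weight need not be radial and need not satisfy either of the two standing assumptions of \cite{Ou}. In particular it may be bounded on an unbounded set. A scale invariant Dini-type bound on $\nabla p$ is enough, and Theorem \ref{sharp} shows that the formula fails just beyond this bound.

For the weights of Ouna\"{\i}es's theorem we then characterize, for arbitrary multiplicities, the varieties on which the type does not increase at all. Here discs centered at the nodes suffice (Theorem \ref{noloss}).

Earlier sharp results concern particular classes of weights, with data and interpolant of the same growth. They include Beurling's theorem for $|\Im z|$ and its extension to complex nodes \cite{Be,OS}, the theorem of Grishin and Russakovskii for finite order and given indicator \cite{GR}, the minimal type theorem of Berenstein, Li and Vidras \cite{BLV}, and the density theorems for Fock spaces \cite{BO,MMO,BDK}. The Banach space results among them also settle the critical case, which Theorem \ref{main} does not address.

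The proof starts from an obstacle problem, which turns the Poisson--Jensen inequalities into subharmonic functions with poles on $V$. This duality is well known for zero sets, through the work of Khabibullin \cite{Kh}; see also \cite{HY}. The usual passage to entire functions, by H\"ormander's theorem, loses a power of $|z|$. This loss spoils the type as soon as $\ln|z|\ne o(p)$, and avoiding it is the main difficulty. We solve $\db$-equations successively on the sublevel sets of $p$, whose components are simply connected, with estimates that are uniform in their hyperbolic metrics. Each step raises the type slightly, and the Dini condition makes the total increase as small as we wish.

Throughout, $C$ and $c$ are positive constants that may vary, $D(z,r)$ is the open disc, and $d\lambda$ is Lebesgue measure, which we often omit from integrals.

\section{Preliminaries and main results}

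\begin{definition}
A locally Lipschitz subharmonic function $p:\C\to[1,\infty)$ is \emph{admissible} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(D)] There is an increasing function $L\ge0$ with $\int_1^\infty L(t)t^{-2}dt<\infty$ such that
\begin{equation}\label{dini}
r\,|\nabla p(z)|\le\exp L\Bigl(\max_{|w-z|\le r}p(w)\Bigr)\qquad\text{for a.e. $z$ and all $r>0$.}
\end{equation}
\item[(G)] For every $\eps>0$, $\ln(1+|z|+|\nabla p(z)|)\le\eps p(z)+C_\eps$ for a.e. $z$.
\end{itemize}
\end{definition}

\begin{examples}\mbox{}
\begin{itemize}
\item Every convex $p\ge1$ satisfies (D) with $L(t)=\ln t$. This covers $e^{|z|}$, $e^{|z|^2}$, $1+|\Im z|$ and $1+e^{\Re z}$.
\item Condition (D) also holds for $1+|g|$, where $g$ is any entire or harmonic function, and for $1+|\Im z|+\ln(1+|z|^2)$.
\item Every weight of \cite{Ou} with $\ln|z|=o(p)$ satisfies (G) and $|\nabla p|\le Cp$, once it is averaged over unit discs as in \cite{Ou} and increased by $1$. A radial one only has to be modified near the origin.
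\end{itemize}
\end{examples}

Let $V=\{(z_j,m_j)\}$ consist of distinct points $z_j$ without finite accumulation point, with multiplicities $m_j\ge1$. Put $\delta_j=\min(1,\frac12\inf_{k\ne j}|z_j-z_k|)$. \emph{Data} on $V$ are families $w=\{w_{j,l}\}_{0\le l<m_j}$, and we write $|w_j|=\sum_l|w_{j,l}|$. A function $f$ interpolates $w$ if $f^{(l)}(z_j)/l!=w_{j,l}$ for all $j,l$.

\begin{definition}
For $\sigma\ge0$, $\tau_V(\sigma)\in[0,\infty]$ is the infimum of the $\tau\ge0$ such that all data with $\sup_j|w_j|e^{-\sigma p(z_j)}<\infty$ are interpolated by entire functions with $\sup|f|e^{-\tau p}<\infty$.
\end{definition}

Let $D$ be a bounded domain which is regular for the Dirichlet problem. We denote by $G_D$ its Green function, by $H_Dp$ the harmonic function in $D$ with boundary values $p$, and we set $\ln\rho_D(z)=\lim_{w\to z}(G_D(z,w)+\ln|z-w|)$.

\begin{definition}
For $z_j\in D$ let
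\[
N_D(z_j)=\sum_{k\ne j,\ z_k\in D}m_kG_D(z_j,z_k)+(m_j-1)\ln\rho_D(z_j).
\]
The \emph{Jensen bound} $J_V(\sigma)$ is the infimum of the $\tau\ge0$ for which there is a constant $C$ with
\begin{equation}\label{J}
\sigma p(z_j)+N_D(z_j)\le\tau H_Dp(z_j)+C\qquad\text{for all $j$ and all $D\ni z_j$.}
\end{equation}
\end{definition}

For $D=D(z_j,r)$, $N_D(z_j)$ is the function $N(z_j,r)$ of \cite{Ou} minus $\ln r$, and $H_Dp(z_j)$ is the mean of $p$ on the circle. Since $p\le H_Dp$,
\begin{equation}\label{lip}
J_V(\sigma+s)\le J_V(\sigma)+s\qquad(s\ge0).
\end{equation}

\begin{theorem}\label{main}
Let $p$ be admissible and $\sigma\ge0$.
\begin{itemize}
\item[(i)] If all $m_j=1$, then $\tau_V(\sigma)=J_V(\sigma)$.
\item[(ii)] If $|\nabla p|\le C_0p$, the same equality holds whenever, for every $\eps>0$,
\begin{equation}\label{m}
(m_j-1)\ln(2/\delta_j)\le\eps p(z_j)+C_\eps\qquad\text{for all }j.
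\end{equation}
\item[(iii)] If $|\nabla p|\le C_0p$ and the $m_j$ are arbitrary, then $V$ is interpolating for $A_p(\C)$ if and only if $J_V(0)<\infty$.
\end{itemize}
\end{theorem}

No separation is assumed in (i). For $p=1+|\Im z|$ and an infinite separated real sequence, Beurling's theorem \cite{Be} says that type $\tau$ suffices exactly when $\tau>\pi D^+(V)$. So $J_V/\pi$ extends the upper uniform density $D^+$, and the infimum defining $\tau_V$ need not be attained.

\begin{remark}
The equality fails without \eqref{m}. Take $p=1+|z|$ and double nodes at $x_n=2^n$ and $x_n+e^{-x_n}$. The canonical product $\Pi$ of $V$ has order zero, and $|\Pi''|\ge ce^{-2x_n}$ at these two nodes. The Poisson--Jensen formula for $e^{(\sigma+2)z}\Pi(z)/(z-z_j)$ gives $J_V(\sigma)\le\sigma+2$. Now prescribe the value $e^{\sigma x_n}$ at each $x_n$ and let all other data vanish. The third divided difference on the $n$-th pair has modulus $2e^{(\sigma+3)x_n}$, so $\tau_V(\sigma)\ge\sigma+3$.
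\end{remark}

One might hope that (i) holds for every continuous subharmonic weight. This is false, and (D) is sharp on the logarithmic scale: it allows $L(t)=t/\ln^{1+\eps}t$ for large $t$, but we have the following.

\begin{theorem}\label{sharp}
There is a locally Lipschitz subharmonic $p\ge1$ satisfying \eqref{dini} with $L(t)=Ct/\ln(1+t)$ such that $A_p(\C)$ contains only constants. For this weight and the two simple nodes $0$ and $1$, we have $J_V(0)=0$ and $\tau_V(0)=\infty$.
\end{theorem}

We turn to the weights of \cite[Theorem 1.13]{Ou}. Set
\[
N^*(z_j,r)=\sum_{0<|z_k-z_j|\le r}m_k\ln\frac r{|z_k-z_j|},\qquad
N_p(z,r)=\frac1{2\pi}\int_0^{2\pi}p(z+re^{i\theta})\,d\theta-p(z).
\]

\begin{theorem}\label{noloss}
Let $p$ be radial and subharmonic. Suppose that for large $r$, $p'(r)>0$, $\ln p(e^r)$ is convex and $\ln p(r)$ is concave. Put $\psi=p/p'$ and $\psi_j=\psi(|z_j|)$. For every variety $V$ and every $\sigma\ge0$ the following are equivalent.
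\begin{itemize}
\item[(i)] $\tau_V(\sigma)\le\sigma$.
\item[(ii)] All data with $|w_j|\le e^{(\sigma+o(1))p(z_j)}$ are interpolated by entire functions with $|f(z)|\le e^{(\sigma+o(1))p(z)}$ as $z\to\infty$.
\item[(iii)] As $j\to\infty$, $m_j\ln(2+\psi_j)=o(p(z_j))$ and
\begin{equation}\label{disc}
N^*(z_j,r)\le\sigma N_p(z_j,r)+o(p(z_j))\qquad\text{uniformly for }0<r\le\psi_j.
\end{equation}
\end{itemize}
\end{theorem}

For $p=e^{|z|}$ we have $\psi=1$ and $N_p(z,r)=(I_0(r)-1+o(1))e^{|z|}$, where $I_0(r)=\frac1{2\pi}\int_0^{2\pi}e^{r\cos\theta}d\theta$ is the modified Bessel function. As $N^*$ increases with $r$, we obtain:

\begin{corollary}
For $p(z)=e^{|z|}$, all data of type at most $\sigma$ on $V$ are interpolated by functions of type at most $\sigma$ if and only if $m_j=o(e^{|z_j|})$ and
\[
\limsup_{j\to\infty}e^{-|z_j|}N^*(z_j,r)\le\sigma\,(I_0(r)-1)\qquad\text{for every }0<r\le1.
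\]
\end{corollary}

\section{General results about interpolation and the $\db$-equation}

We use two classical theorems, in which $\phi\not\equiv-\infty$ is subharmonic.
\begin{itemize}
\item[(H)] \cite[Theorem 4.4.2]{Ho} In a plane domain, $\db v=\omega$ has a solution with $\int|v|^2e^{-2\phi}(1+|z|^2)^{-2}\le\int|\omega|^2e^{-2\phi}$, provided the right side is finite.
\item[(OT)] \cite{OT} In $D(\zeta,r)$ there is a holomorphic $g$ with $g(\zeta)=e^{\phi(\zeta)}$ and $\int|g|^2e^{-2\phi}\le Cr^2$, where $C$ is absolute.
\end{itemize}

\begin{lemma}\label{nec}
We always have $J_V(\sigma)\le\tau_V(\sigma)$.
\end{lemma}

\begin{proof}
Let $\tau>\tau_V(\sigma)$. By the open mapping theorem there are entire $f_{j,l}$ with $|f_{j,l}|\le Ce^{\tau p}$, $C$ independent of $j$ and $l$, whose only nonzero datum on $V$ is $w_{j,l}=e^{\sigma p(z_j)}$. The Poisson--Jensen formula for $f_{j,m_j-1}$ in $D$ gives \eqref{J}.
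\end{proof}

The next lemma is a form of the duality between subharmonic minorants and Jensen measures (compare \cite{Kh}).

\begin{lemma}\label{obst}
Assume \eqref{J}. Let $Z$ be a finite set of nodes contained in an open disc $\Omega$. For $z_j\in Z$ put
\[
P_j(z)=(z-z_j)^{-1}\prod_{z_k\in Z}(z-z_k)^{m_k},\qquad c_j=\prod_{z_k\in Z,\ k\ne j}(z_j-z_k)^{m_k}.
\]
There is a continuous subharmonic $\varphi_j$ in $\Omega$ such that, with the constant of \eqref{J},
\[
\varphi_j+\ln|P_j|\le\tau p,\qquad \varphi_j(z_j)+\ln|c_j|\ge\sigma p(z_j)-C.
\]
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the largest subharmonic minorant of $\Phi=\tau p-\ln|P_j|$ in $\Omega$. All such minorants are at most $\max_{\partial\Omega}\Phi$, so we may truncate $\Phi$ at a higher level. This is the classical obstacle problem with a continuous obstacle. Hence $\varphi_j$ is continuous on $\overline\Omega$, equal to $\Phi$ on $\partial\Omega$, and harmonic in $\{\varphi_j<\Phi\}$.

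If $\varphi_j(z_j)=\Phi(z_j)$, then $m_j=1$, and we conclude by letting $D$ shrink to $z_j$ in \eqref{J}. Otherwise, exhaust the component of $\{\varphi_j<\Phi\}$ containing $z_j$ by smooth domains $D_n$. Then $\Phi-\varphi_j\to0$ uniformly on $\partial D_n$. The Poisson--Jensen formula for $P_j$ gives
\[
\varphi_j(z_j)\ge\tau H_{D_n}p(z_j)-\ln|c_j|-N_{D_n}(z_j)-o(1),
\]
and \eqref{J} applies.
\end{proof}

We now work in the half-plane $\HH=\{x+iy:y>0\}$, with Green function $G$. For a dyadic interval $I$ we call $Q_I=I\times[|I|,2|I|]$ a \emph{box}, and we put $\widehat I=I\times(0,2|I|]$. The side of a box $Q$ is $\ell_Q$. A family $\mathcal C$ of boxes is \emph{$A$-Carleson} ($A\ge1$) if $\sum_{Q\in\mathcal C,\,Q\subset\widehat I}\ell_Q\le A|I|$ for all $I$.

Let $k_\zeta(z)=\Im\zeta/(\pi|z-\bar\zeta|^2)$; on $\R$ this is the Poisson kernel. For a measure $\mu$ on $\HH$, the Carleson norm $\sup_I\mu(\widehat I)/|I|$ is comparable to $\sup_\zeta\int k_\zeta\,d\mu$ and to the norm of the embedding $H^1\subset L^1(\mu)$; see \cite{Ga}. In the next two lemmas all constants are absolute.

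The first lemma combines a twisted $L^2$ estimate, as in \cite{OT,Bn}, with an outer function device going back to Amar and Bonami \cite{AB}. Deducing uniform bounds from a family of weighted $L^2$ bounds is an idea found in Berndtsson's work \cite{Bn}.

\begin{lemma}\label{dbar}
Let $\phi_1,\dots,\phi_n\not\equiv-\infty$ be subharmonic in $\HH$ and let $\mathcal C$ be $A$-Carleson. Suppose that $\omega_1,\dots,\omega_n$ vanish outside the boxes of $\mathcal C$, and that $\sum_i\int_Q|\omega_i|^2e^{-2\phi_i}\le1$ for $Q\in\mathcal C$. Then there are solutions of $\db v_i=\omega_i$ such that, for every box $Q$,
\[
E_Q(v):=\ell_Q^{-2}\sum_i\int_Q|v_i|^2e^{-2\phi_i}\le CA^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\kappa$ be locally bounded below by positive constants, with $\kappa\le C/y$ and $\kappa\,d\lambda$ of Carleson norm at most $C$. We show that for any subharmonic $\phi$, the equation $\db v=\omega$ has a solution with
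\begin{equation}\label{L2}
\int|v|^2e^{-2\phi}\kappa\le C\int|\omega|^2e^{-2\phi}\kappa^{-1}.
\end{equation}
Let $\alpha\in C_c^\infty(\HH)$, let $\Phi$ be smooth and real, and put $\mathcal D\alpha=e^{-\Phi}\partial(e^\Phi\alpha)$. Integration by parts gives
\[
\int y|\db\alpha|^2e^\Phi=\int y\bigl(|\mathcal D\alpha|^2+|\alpha|^2\partial\db\Phi\bigr)e^\Phi-2\Re\int(\partial y)\,\bar\alpha\,\db\alpha\,e^\Phi .
\]
The function $b(z)=-\frac2\pi\int G(z,w)\kappa(w)(\Im w)^{-1}d\lambda(w)$ satisfies $y\,\partial\db b=\kappa$. Moreover $|b|\le C$: use $\kappa\le C/y$ for $|w-z|\le y/2$, and $G(z,w)\le Ck_z(w)\Im w$ elsewhere. Applying the identity to mollifications of $\Phi=2\phi+b$ and passing to the limit, we get
\[
\int\kappa|\alpha|^2e^\Phi\le\int y|\db\alpha|^2e^\Phi+\int|\alpha||\db\alpha|e^\Phi .
\]
Since $2|\alpha||\db\alpha|\le\kappa|\alpha|^2+\kappa^{-1}|\db\alpha|^2$ and $y\le C/\kappa$, it follows that $\int\kappa|\alpha|^2e^{2\phi}\le C\int\kappa^{-1}|\db\alpha|^2e^{2\phi}$. The Hahn--Banach theorem, applied to $\db\alpha\mapsto-\int\omega\alpha$, gives \eqref{L2}.

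\emph{Step 2.} Let $(\nu_Q)$ be a finitely supported probability vector. We find a solution with $\sum\nu_QE_Q(v)\le CA^2$. Let $z_Q$ be the center of $Q$, let $\mathcal P$ denote the Poisson integral, and put
\[
B=\sum\nu_Qk_{z_Q}\ \text{ on }\R,\qquad O=\exp\mathcal P[\ln B],\qquad \kappa_1=O^{-1}\sum\nu_Q\ell_Q^{-2}1_Q .
\]
Then $O$ is the modulus of an outer function of norm $1$ in $H^1$. Since $k_\zeta=\exp\mathcal P[\ln k_\zeta]$, we have $O\ge\nu_Qk_{z_Q}$, so $\kappa_1\le C/y$. Jensen's inequality gives $k_\zeta/O\le\mathcal P[k_\zeta/B]$. Hence, by Harnack's inequality,
\[
\int k_\zeta\kappa_1\,d\lambda\le C\sum\nu_Q\int_\R k_{z_Q}\frac{k_\zeta}B\,dx=C .
\]
So Step 1 applies to
\[
\kappa=\kappa_1+A^{-1}\sum_{Q\in\mathcal C}\ell_Q^{-1}1_Q+(1+y)^{-2}
\]
and to the weights $\phi_i-\frac12\ln O$. With the embedding theorem it yields
\[
\sum\nu_QE_Q(v)\le\sum_i\int|v_i|^2e^{-2\phi_i}O\kappa\le CA\sum_{Q\in\mathcal C}\ell_Q\sup_QO\le C_1A^2 ,
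\]
and all the $E_Q(v)$ are finite.

\emph{Step 3.} Let $\mathcal F$ be a finite family of boxes. The vectors of $\R^{\mathcal F}$ which dominate $(E_Q(v))_{Q\in\mathcal F}$ for some solution $v$ form a convex set. If this set missed $\{\max x_Q<2C_1A^2\}$, a separating hyperplane would give a vector $(\nu_Q)$ contradicting Step 2. So some solution has $E_Q(v)\le2C_1A^2$ for all $Q\in\mathcal F$. Let $\mathcal F$ increase and take a weak limit.
\end{proof}

To apply this lemma we need cut-off functions whose gradient lives on a Carleson family. We adapt the stopping time construction of Carleson's contours \cite[Chapter VIII]{Ga}.

\begin{lemma}\label{cut}
There is an absolute $\eta\in(0,1/8)$ with the following property. Let $s:\HH\to[0,1]$ be superharmonic and locally Lipschitz, with $y|\nabla s|\le\Lambda$, where $\Lambda\ge1$. Then there is a locally Lipschitz $\chi:\HH\to[0,1]$ such that $\chi=1$ on $\{s\ge1/2\}$, $\chi=0$ on $\{s\le\eta\}$, $y|\nabla\chi|\le C\Lambda$, and $\nabla\chi=0$ a.e. outside a $C\Lambda^2$-Carleson family of boxes.
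\end{lemma}

\begin{proof}
Call a box \emph{high} if $s\ge1/4$ on all of it, \emph{low} if $s\le2\eta$ at one of its points, and \emph{rough} if $s$ oscillates by at least $1/8$ on it.

On a rough box, $s$ differs from its mean by at least $1/32$ on a set of area $c\ell_Q^2\Lambda^{-2}$. By Poincar\'e's inequality, $\int_Q|\nabla s|^2\ge c\Lambda^{-2}$. On the other hand, $(1-s)^2\le1$ is subharmonic with Laplacian at least $2|\nabla s|^2$, so $\int G(\zeta,\cdot)|\nabla s|^2\le C$. Taking $\zeta$ above $I$ at height $4|I|$, we find $\int_{\widehat I}y|\nabla s|^2\le C|I|$. Thus the rough boxes are $C\Lambda^2$-Carleson.

Next let $Q_I$ be low, with $s(\zeta)\le2\eta$ at $\zeta\in Q_I$. Let $I_n\subset I$ be finitely many disjoint intervals whose boxes are high, and consider
\[
U(z)=\sum_n\frac1{|I_n|}\int_{I_n}G(z,\xi+i|I_n|)\,d\xi .
\]
Treating $h\ge y/2$ and $h<y/2$ separately, and writing $t=x-\xi$, we have
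\[
\frac1hG(x+iy,\xi+ih)\le\frac1y\ln\Bigl(1+\frac{2y^2}{t^2}\Bigr)+\frac{2y}{t^2+y^2/4}.
\]
Hence $U\le C$, and then $U\le4Cs$ by the maximum principle. As $U(\zeta)\ge c\sum|I_n|/|I|$, we may fix $\eta$ so that always
\begin{equation}\label{hall}
\sum|I_n|\le|I|/2 .
\end{equation}

Give $Q_I$ the color $0$ if the smallest $J\supset I$ for which $Q_J$ is high or low exists and $Q_J$ is low. Otherwise give it the color $1$. Call $Q_J$ a \emph{switch} if its color differs from that of its dyadic parent. Along a descending branch, switches are alternately low and high. By \eqref{hall}, their total length is at least halved every two generations, so they are $4$-Carleson.

Let $\mathcal C_0$ be the family of boxes which touch a box of the other color. Such a box touches either the imaginary axis or $\partial\widehat J$ for some switch $Q_J$. Consider those contained in a given $\widehat I$. The switches with $|J|\le|I|$ that matter have $J\subset3I$, and each accounts for boxes of total side at most $C|J|$. All the remaining boxes touch a vertical side of $\widehat I$. So $\mathcal C_0$ is $C$-Carleson.

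Take a partition of unity $\theta_Q$ with $y|\nabla\theta_Q|\le C$, where $\theta_Q$ is supported in the union of the boxes touching $Q$. Let $\chi_0$ be the sum of the $\theta_Q$ over the boxes of color $1$. Let $\gamma_0,\gamma_1$ be the continuous functions which rise linearly from $0$ to $1$ on $[3/8,1/2]$ and on $[\eta,2\eta]$ respectively, and are constant elsewhere. Set
\[
\chi=\max\bigl(\gamma_0(s),\min(\chi_0,\gamma_1(s))\bigr).
\]
This function has the required values and gradient bound. Let $Q\notin\mathcal C_0$ not be rough. If its color is $1$, then $\chi_0=1$ and $s>2\eta$ on $Q$, so $\chi=1$ there. If its color is $0$, then $\chi_0=0$ and $s\le3/8$ on $Q$, so $\chi=0$ there.
\end{proof}

We can now construct a summable system of peak functions.

\begin{proposition}\label{peak}
Let $p$ be admissible. If some $m_j>1$, assume also that $|\nabla p|\le C_0p$. For every $\tau>J_V(\sigma)$ there are entire functions $F_j$, vanishing to order at least $m_k$ at $z_k$ for $k\ne j$, such that
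\[
F_j(z)=e^{\sigma p(z_j)}(z-z_j)^{m_j-1}+O((z-z_j)^{m_j}),\qquad\sum_j|F_j|\le Ce^{\tau p}.
\]
\end{proposition}

\begin{proof}
Choose $\eps>0$ such that \eqref{J} holds with $\tau_0=\tau-6\eps\ge0$. Let $Z$ be a finite set of nodes, and let $\Omega$ be a disc containing $D(z_j,2)$ for all $z_j\in Z$. No constant below depends on $Z$ or $\Omega$.

By the maximum principle, the components of $\Omega\cap\{p<T\}$ are simply connected. Put $K=4$ if all $m_j=1$, and $K=4e^{C_0}$ otherwise. If $z_j\in Z$, $Kp(z_j)<T$, and $D$ is the component containing $z_j$, then
\begin{equation}\label{green}
\sum_{k\ne j,\ z_k\in D}G_D(z_j,z_k)\le CT .
\end{equation}
This follows from \eqref{J}, because $H_Dp\le T$ and, when $m_j>1$, $D$ contains $D(z_j,1)$.

\begin{claim}\label{claim}
Let $0\le a\le\tau_0$. For $z_j\in Z$, let $\varphi_j$ be continuous and subharmonic in $\Omega$, and let $P_j$ be a polynomial, with $\varphi_j+\ln|P_j|\le ap$. Then there are holomorphic $g_j$ in $\Omega$ with $g_j(z_j)=e^{\varphi_j(z_j)}$ and
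\[
\sum_j|g_jP_j|^2(z)\le Ce^{2(a+3\eps)p(z)}\qquad\text{whenever }D(z,1)\subset\Omega .
\]
\end{claim}

Apply the claim to the functions of Lemma \ref{obst}, with $a=\tau_0$. Apply it again with $\varphi_j=0$, $P_j=1$, $a=0$, and call the resulting functions $h_j$. By the Cauchy--Schwarz inequality, $\sum|g_jP_jh_j|\le Ce^{\tau p}$. By Lemma \ref{obst}, bounded multiples of the $g_jP_jh_j$ have the required expansion at $z_j$. Letting $Z$ increase to $V$ and $\Omega$ to $\C$, we obtain the $F_j$ by Montel's theorem.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim} under \textup{(D)}]
Put
\[
T_k=(1+\eta)^k,\qquad\Omega_k=\Omega\cap\{p<T_k\},\qquad\Lambda_k=2T_ke^{L(T_k)},\qquad S_k=\sum_{i=0}^k\ln\Lambda_i .
\]
Condition (D) gives $\sum S_k/T_k\le C\sum(\ln\Lambda_k)/T_k<\infty$. We fix $k_0$ so large that
\[
\beta_k:=20K\sum_{i=k_0}^kS_i/T_i\le\eps\qquad\text{for all }k\ge k_0,
\]
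that $\eta^2T_{k_0}\ge1$, and that $\Lambda_{k_0}$ absorbs the constants in \eqref{step} below.

We identify each component of $\Omega_k$ conformally with $\HH$. It then carries the hyperbolic metric $|dz|/y$ and the area $dA_k=y^{-2}d\lambda$. By \eqref{dini} and Koebe's theorem, $p$ is $\Lambda_k$-Lipschitz for this metric. For a family $g=(g_j)$ on $\Omega_k$ let
\[
\|g\|_k^2=\sup_B\int_B\sum_j|g_j|^2e^{-2\varphi_j-2\beta_kp}\,dA_k ,
\]
where $B$ runs over the hyperbolic balls of radius $1$. Using boxes instead gives an equivalent norm. If $p(z)\le T_k/4$ and $g$ is holomorphic in $\Omega\cap\{p<T_k/2\}$, the mean value inequality on the ball of radius $1/\Lambda_k$ about $z$ gives
\begin{equation}\label{point}
\Bigl(\sum_j|g_jP_j|^2(z)\Bigr)^{1/2}\le C\Lambda_k\|g\|_k\,e^{(a+\eps)p(z)} .
\end{equation}

We also need to compare consecutive norms. If $p(z)\le T_{k-1}-1$, the $\Omega_k$-ball of radius $1/\Lambda_k$ about $z$ lies in $\Omega_{k-1}$. By Schwarz's lemma, the concentric ball of radius $c/\Lambda_k$ lies in a unit ball of $\Omega_{k-1}$, and $dA_k\le dA_{k-1}$. Covering with $C\Lambda_k^2$ such small balls, we get, for every unit ball $B$ of $\Omega_k$,
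\begin{equation}\label{comp}
\int_{B\cap\{p\le T_{k-1}-1\}}\sum_j|g_j|^2e^{-2\varphi_j-2\beta_{k-1}p}\,dA_k\le C\Lambda_k^2\|g\|_{k-1}^2 .
\end{equation}

Let $Z_k=\{z_j\in Z:Kp(z_j)<T_k\}$ for $k\ge k_0$, and $Z_{k_0-1}=\emptyset$. Starting from $g^{k_0-1}=0$, we construct holomorphic families $g^k$ on $\Omega_k$ with $g_j^k(z_j)=e^{\varphi_j(z_j)}$ for $z_j\in Z_k$, and $g^k_j=0$ for the other $j$. At step $k$ we call the nodes of $Z_{k-1}$ old and those of $Z_k\setminus Z_{k-1}$ new. Put $\theta_{k_0}=1$, and $\theta_k=e^{-10S_k}$ for $k>k_0$.

\emph{Old nodes.} On each component of $\Omega_k$, let $\chi$ be given by Lemma \ref{cut} for $s=1-p/T_k$. It vanishes where $p\ge(1-\eta)T_k$, and $(1-\eta)T_k=(1-\eta^2)T_{k-1}\le T_{k-1}-1$. So $\chi g^{k-1}$ extends by zero to $\Omega_k$, and $\|\chi g^{k-1}\|_k\le C\Lambda_k\|g^{k-1}\|_{k-1}$ by \eqref{comp}.

Let $G_k$ be the Green function of $\Omega_k$, equal to $0$ between different components. Where $\nabla\chi\neq0$ we have $p\ge T_k/2$, so the hyperbolic distance to any old node $z_j$ is at least $1/\Lambda_k$. At such points
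\begin{equation}\label{gain}
e^{-(\beta_k-\beta_{k-1})p}\le\theta_k,\qquad e^{G_k(\cdot,z_j)}\le C\Lambda_k .
\end{equation}

\emph{New nodes.} Let a new node $z_j$ correspond to $\zeta_j\in\HH$, of height $y_j$. Then $e^{-\beta_kp(z_j)}\le\theta_k$, since $Kp(z_j)\ge T_k/2$ when $k>k_0$. Apply (OT) in $D(\zeta_j,y_j/2)$ to $\varphi_j+\beta_k(p-p(z_j))$, and multiply by a standard cut-off. We get a function $u_j$ supported in this disc and holomorphic in $D(\zeta_j,y_j/4)$, with $u_j(z_j)=e^{\varphi_j(z_j)}$ and
\[
\int\bigl(y^{-2}|u_j|^2+|\db u_j|^2e^{2G_k(\cdot,z_j)}\bigr)e^{-2\varphi_j-2\beta_kp}\,d\lambda\le C\theta_k^2 .
\]
For the other nodes put $u_j=0$. If $Q_I$ contains a new node, \eqref{green} shows that the heights of the new nodes in $\widehat I$ add up to at most $CT_k|I|$. The same bound follows for every $I$, by passing to the maximal subintervals whose box contains a new node. Hence each box meets at most $CT_k$ of the supports, and the boxes meeting one are $CT_k$-Carleson.

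\emph{Correction.} On each component, solve $\db v_j=\db(\chi g_j^{k-1}+u_j)$ by Lemma \ref{dbar}, with the weights $\phi_j=\varphi_j+\beta_kp-G_k(\cdot,z_j)$, $z_j\in Z_k$. The data live on a $C\Lambda_k^2$-Carleson family. By \eqref{comp}, \eqref{gain} and the estimate for $u_j$, their weighted $L^2$ norm on each box is at most $C\Lambda_k^3\theta_k(1+\|g^{k-1}\|_{k-1})$. Therefore
\begin{equation}\label{step}
\|u\|_k+\|v\|_k\le C\Lambda_k^5\theta_k\bigl(1+\|g^{k-1}\|_{k-1}\bigr)\le\Lambda_k^6\theta_k\bigl(1+\|g^{k-1}\|_{k-1}\bigr).
\end{equation}
Near $z_j$ the function $v_j$ is holomorphic and $e^{-2\phi_j}$ is not integrable, so $v_j(z_j)=0$. We set $g^k=\chi g^{k-1}+u-v$.

\emph{Conclusion.} By induction, $1+\|g^k\|_k\le e^{7S_k}$. Then \eqref{step} gives $\|u-v\|_k\le e^{-3S_k}$ for $k>k_0$. On $\{p<T_k/2\}$ we have $g^k-g^{k-1}=u-v$. Take $g=g^n$, with $n$ so large that $Z_n=Z$ and $p\le T_n/4$ on $\Omega$. Given $z\in\Omega$, let $k\ge k_0$ be the least index with $p(z)\le T_k/4$. Applying \eqref{point} to $g^k$ and to the later differences, we obtain
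\[
\Bigl(\sum_j|g_jP_j|^2(z)\Bigr)^{1/2}\le C\Bigl(e^{8S_k}+\sum_{i>k}e^{-2S_i}\Bigr)e^{(a+\eps)p(z)} .
\]
Either $k=k_0$ or $T_k\le8p(z)$. Since $S_k=o(T_k)$, the right side is at most $Ce^{(a+2\eps)p(z)}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim} under \textup{(G)}]
Here the standard argument suffices. Put $\phi_j=\varphi_j+\eps(p-p(z_j))$. Cut off the function given by (OT) in $D(z_j,1)$, and correct it by (H), centered at $z_j$, with the weight $\phi_j+\ln|z-z_j|$. We get $g_j$ with $g_j(z_j)=e^{\varphi_j(z_j)}$ and $\int_\Omega|g_j|^2e^{-2\phi_j}(1+|z-z_j|^2)^{-3}\le C$. By (G),
\[
\int_\Omega|g_jP_j|^2e^{-2(a+2\eps)p}\le Ce^{-\eps p(z_j)} .
\]
Also by (G), there is $r_T=e^{-o(T)}\le1$ such that $\{p\le T\}$ lies in $D(0,1/r_T)$, and $p\le T+1$ within distance $r_T$ of this set. By \eqref{green}, at most $CT$ nodes lie within $r_T/2$ of any node of $Z\cap\{p\le T\}$. So this last set has $e^{o(T)}$ points, and $\sum_Z e^{-\eps p(z_j)}\le C$. It remains to sum over $j$ and to use the mean value inequality on $D(z,r_{p(z)})$.
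\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Lemma \ref{nec} gives one inequality. For the other, take $f=\sum w_je^{-\sigma p(z_j)}F_j$ with the $F_j$ of Proposition \ref{peak}. The series converges locally uniformly by Vitali's theorem.

(ii) Let $\tau>J_V(\sigma)$ and $0<\theta\le1/4$. We first show that data satisfying
\begin{equation}\label{jets}
\ln|w_j|\le(\sigma-3\theta\tau e^{C_0})p(z_j)-3(m_j-1)\ln\frac2{\theta\delta_j}+C
\end{equation}
are interpolated by a function which is $O(\exp(\tau e^{4C_0\theta}p))$.

Fix $j$ and write $m=m_j$, $r=\theta\delta_j$ and $F_j=e^{\sigma p(z_j)}(z-z_j)^{m-1}g$. Let $\tilde g=g\prod\frac{z_j-\alpha}{z-\alpha}$, the product being over the zeros $\alpha$ of $g$ in $D(z_j,r)$. Then $\tilde g(z_j)=1$, and $|\tilde g|\le|g|$ outside $D(z_j,2r)$. Inside this disc the maximum principle gives
\[
\ln|\tilde g|\le X:=\tau e^{C_0}p(z_j)+(m-1)\ln(1/r)+C .
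\]
As $\tilde g$ has no zero in $D(z_j,r)$, Harnack's inequality gives $|\tilde g|\ge e^{-3\theta X}$ for $|z-z_j|\le\theta r$.

Let $R$ be the Taylor polynomial of degree $m-1$ at $z_j$ of $\tilde g^{-1}\sum_lw_{j,l}(z-z_j)^l$. Then $f_j=R\tilde g$ takes the prescribed data at $z_j$ and zero data at the other nodes. By Cauchy's estimates and \eqref{jets},
\[
|f_j|\le m|w_j|e^{3\theta X}(\theta r)^{1-m}e^{-\sigma p(z_j)}|F_j|\le C|F_j|\qquad\text{outside }D(z_j,2r).
\]
Inside this disc, $|f_j|\le C\exp(\tau e^{4C_0\theta}p)$ by the maximum principle. These discs are disjoint, so $\sum f_j$ is the desired function.

Now assume \eqref{m}. Use this result with $\sigma+\eps$ in place of $\sigma$ and with $\tau=J_V(\sigma)+2\eps$, as \eqref{lip} permits. If $\theta$ is small, all data of size $O(e^{\sigma p})$ satisfy the corresponding condition \eqref{jets}. Letting $\theta\to0$ and then $\eps\to0$, we get $\tau_V(\sigma)\le J_V(\sigma)$.

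(iii) If $V$ is interpolating, Baire's theorem gives $\tau_V(0)<\infty$, so $J_V(0)<\infty$. Conversely, let $J_V(0)<\infty$. Apply \eqref{J} to the discs of radius $4$ about $z_j$ and, if $\delta_j<1$, about its nearest node. This gives $m_j\ln(2/\delta_j)\le Cp(z_j)$. Fix $\theta$ with $3\theta e^{C_0}\le1/2$ and take $\tau=\sigma+J_V(0)+1$. Then \eqref{jets} holds for data of size $O(e^{(\sigma/2-C)p})$, with $C$ independent of $\sigma$. Since $\sigma$ is arbitrary, $V$ is interpolating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The weight will have narrow wells carrying incommensurable masses. An entire function has an integer number of zeros near each well, and the rounding errors will accumulate.

\emph{The weight.} Fix a large $n_1$. For $n\ge n_1$ write $R=2^n$, and divide the frame $\Gamma_n=[-2R,2R]^2\setminus[-R,R]^2$ into equal dyadic squares of area comparable to $n$. Cut each square into three vertical strips of areas $M$, $M+1$, $M+\sqrt2$. These rectangles and the central square $[-2^{n_1},2^{n_1}]^2$ are the \emph{cells}; we take them half-open. The cell with center $a$ is $\Sigma_a$ and its area is $M_a$. With $z_*$ a corner of the central square, put
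\[
q=\frac\pi2|z|^2,\quad u_a(z)=\int_{\Sigma_a}\ln\frac{|z-a|}{|z-w|}\,d\lambda(w),\quad p_0=q+\sum_a\bigl(u_a-u_a(z_*)\bigr),\quad p=\max(p_0,1).
\]
Since $a$ is the center of mass of $\Sigma_a$, we have $|\nabla u_a|\le CM_a^2|z-a|^{-3}$ outside $\Sigma_a$. So the series converges, $\Delta p_0$ consists of the point masses $2\pi M_a$ at the centers, and $|\nabla(p_0-q-M_a\ln|z-a|)|\le C\sqrt n$ on a cell $\Sigma_a\subset\Gamma_n$. Integrating along cell edges, we find that on this cell
\begin{equation}\label{well}
p_0=q(a)+M_a\ln|z-a|+O(R\sqrt n),\qquad|\nabla(p_0-M_a\ln|z-a|)|\le CR .
\end{equation}
In particular $p=1$ on $D(a,e^{-\lambda_a})$, where $\lambda_a=(q(a)+CR\sqrt n)/M_a\le CR^2/n$.

We check \eqref{dini}. It is clear on the central cell and where $p=1$. Let $z\in\Sigma_a\subset\Gamma_n$ with $p(z)>1$. Put $d=|z-a|\ge e^{-\lambda_a}$, and let $t$ be the maximum of $p$ on $\overline{D(z,r)}$. If $r\ge1/R$, then $t\ge c(R+r)^2$ and $\ln(r|\nabla p|)\le\ln r+CR^2/n\le Ct/\ln(1+t)$. If $r<1/R$, then \eqref{well} gives
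\[
r|\nabla p|\le M_ar/d+C,\qquad M_a\ln(1+r/d)\le t+C,\qquad M_a\ge c\ln(1+t).
\]
For $r\le d$ this yields $r|\nabla p|\le Ct$. For $r>d$ it yields $M_a\le Ct$ and $\ln(r/d)\le Ct/\ln(1+t)$. So \eqref{dini} holds in all cases.

\emph{The algebra is trivial.} Let $0\not\equiv f\in A_p(\C)$, normalized so that $h=\ln|f|\le0$ where $p=1$. As $h\le C(1+|z|^2)$, Jensen's formula and the Riesz decomposition show that in $D(0,8R)$ the function $f$ has $O(R^2)$ zeros, $\int|h|=O(R^4)$ and $\int|\nabla h|=O(R^3)$.

For $\Sigma_a\subset\Gamma_n$ let $n_a$ be the number of zeros of $f$ in $\Sigma_a$, and let $h_a$ be the mean of $h$ on $\Sigma_a$. Let $R^2\gamma_a$ be the integral of $|\nabla h|$ over the square containing $\Sigma_a$, so that $\sum_{\Gamma_n}\gamma_a\le CR$. Put
\[
x_a=h_a/q(a)\le C,\qquad e_a=n_a-x_aM_a .
\]
By Jensen's formula between the radii $e^{-\lambda_a}$ and $1$, the mean of $h$ on $D(a,1)$ is at most $n_a\lambda_a$. By Poincar\'e's inequality it differs from $h_a$ by at most $C\sqrt nR^2\gamma_a$. Hence $e_a\ge-Cn^2(\gamma_a+n_a/R)$, and
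\begin{equation}\label{neg}
\sum_{\Gamma_n}e_a^-\le Cn^2R .
\end{equation}

Note that $\Delta|z|^{-2}=2\pi|z|^{-2}/q$. Test $\Delta h$ against $|z|^{-2}$, cut off smoothly outside $\Gamma=\Gamma_{n_1}\cup\dots\cup\Gamma_N$. Uniformly in $N$, we obtain
\[
\sum_{\alpha\in\Gamma,\ f(\alpha)=0}|\alpha|^{-2}-\int_\Gamma\frac h{q|z|^2}\,d\lambda=O(1).
\]
Replacing $|z|$ by $|a|$ on each cell costs $O(\sqrt n/R)$ on $\Gamma_n$. So $\sum_\Gamma e_a|a|^{-2}=O(1)$, and by \eqref{neg}, $\sum_a|e_a||a|^{-2}<\infty$. The number of cells of $\Gamma_n$ is comparable to $R^2/n$, and $\sum1/n=\infty$. Therefore the average of $|e_a|$ over $\Gamma_n$ tends to $0$ along a subsequence, to which we now restrict $n$.

Let $a,b,b'$ be the cells of one square, of areas $M$, $M+1$, $M+\sqrt2$. By Poincar\'e's inequality, $|x_a-x_b|+|x_a-x_{b'}|\le C\gamma_a+C|x_a|\sqrt n/R$, and the average of the right side over $\Gamma_n$ is $O(n/R)$. Now
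\[
x_a=(n_b-n_a)-(e_b-e_a)+(x_a-x_b)M_b ,
\]
and the same identity holds for $\sqrt2x_a$ with $b'$ in place of $b$. So the average of $\dist(x_a,\Z)+\dist(\sqrt2x_a,\Z)$ tends to $0$. This continuous function of $x_a$ vanishes only at $0$, and $x_a\le C$. It follows that the average of $x_a^+$ tends to $0$, and likewise for $b$ and $b'$.

Using Poincar\'e's inequality once more, we get $\int_{\Gamma_n}h^+=o(R^4)$. Hence $h\le o(R^2)$ on the boundary of $[-3R/2,3R/2]^2$. This boundary consists of cell edges, so $p_0\ge cR^2$ on it. As $p_0$ is harmonic in $\{p_0>1\}$, the maximum principle gives $h\le\eps p_0$ there for every $\eps>0$. Thus $h\le0$ everywhere and $f$ is constant.

\emph{Two nodes.} It follows that $\tau_V(0)=\infty$. Given $\eps>0$, take a compactly supported probability measure $\nu\le\eps\Delta p/2\pi$, with logarithmic potential $U^\nu$. Then $\eps p-U^\nu$ is subharmonic, so $U^\nu$ is locally bounded. The subharmonic function $\eps p-U^\nu+\ln|z-1|$ is finite at $0$ and at most $\eps p+C$. The Poisson--Jensen formula gives $G_D(0,1)\le\eps H_Dp(0)+C$. The same argument applies at the node $1$, so $J_V(0)=0$.
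\end{proof}

\begin{proof}[Proof of Theorem \ref{noloss}]
Replacing $p$ by $\max(p,p(r_0))$ for a large $r_0$ changes none of the statements. For $r>r_0$, $\psi$ increases and $\psi/r$ decreases, so $0\le\psi'\le\psi/r\le C$. Consequently $p\ge cr^{c}$ and
\begin{equation}\label{rad}
p/\psi^2\le\Delta p=(1-\psi'+\psi/r)\,p/\psi^2\le Cp/\psi^2,\qquad p(r+t\psi(r))\le e^tp(r).
\end{equation}
The last inequality holds for $t$ of either sign, by concavity of $\ln p$, as long as $r+t\psi(r)\ge r_0$. We write $\psi(z)=\psi(|z|)$. Fix $t_0\le1/30$ such that, for large $z$, $p$ and $\psi$ vary by a factor at most $2$ on $D(z,10t_0\psi(z))$. Then
\begin{equation}\label{small}
N_p(z,t\psi(z))\le Ct^2p(z)\qquad(0<t\le t_0).
\end{equation}
Clearly (ii) implies (i).

\emph{Necessity: (i) implies (iii).} For $0<\eps\le1$ take the functions $f_{j,l}$ of Lemma \ref{nec}, with $\tau=\sigma+\eps$. Jensen's formula for $f_{j,0}$, together with \eqref{rad}, gives \eqref{disc}. For $f_{j,m_j-1}$ it gives
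\begin{equation}\label{top}
(m_j-1)\ln r\le\sigma N_p(z_j,r)+o(p(z_j))\qquad(r\le2+\psi_j).
\end{equation}
Since $\ln(2+\psi)=o(p)$, this completes the case $\sigma=0$.

Let $\sigma>0$, and suppose that $m_j\ge cp(z_j)$ for infinitely many $j$. By Schwarz's lemma in $D(z_j,\psi_j)$,
\[
|f_{j,0}-e^{\sigma p(z_j)}|\le C_\eps t^{m_j}e^{e(\sigma+1)p(z_j)}\qquad\text{for }|z-z_j|\le t\psi_j .
\]
Fix $t\le t_0$, independent of $\eps$, so that the right side tends to $0$ along these $j$. At the point of this disc closest to the origin we get $\frac12e^{\sigma p(z_j)}\le C_\eps\exp((\sigma+\eps)e^{-t}p(z_j))$, which is false for small $\eps$ and large $j$. So $m_j=o(p(z_j))$. Now take $r=t\psi_j$ in \eqref{top}, use \eqref{small}, and let $t\to0$. This gives $m_j\ln(2+\psi_j)=o(p(z_j))$.

\emph{Sufficiency: (iii) implies (ii).} If $\delta_j<1$, let $z_k$ be the node nearest to $z_j$. For fixed $t\le t_0$,
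\[
m_j\ln\frac{t\psi_k}{2\delta_j}\le N^*(z_k,t\psi_k)\le(Ct^2+o(1))p(z_j).
\]
As $m_j=o(p(z_j))$ and $t$ is arbitrary,
\begin{equation}\label{sep}
m_j\ln(1/\delta_j)=o(p(z_j)).
\end{equation}

Let $\mu$ be the counting measure of $V$ with multiplicities, and let $\nu=\sigma\Delta p/2\pi$. We next show that $\mu\le\nu$ asymptotically. Put
\[
e(z)=\sup_\Theta\frac1{p(z)}\int\Theta\Bigl(\frac{w-z}{\psi(z)}\Bigr)\,d(\mu-\nu)(w),
\]
where $\Theta\ge0$ is $1$-Lipschitz and vanishes outside $D(0,t_0)$. We claim that $e(z)\to0$ as $z\to\infty$.

Let $a_n\to\infty$. Transport $\mu/p(a_n)$ and $\nu/p(a_n)$ by $w\mapsto(w-a_n)/\psi(a_n)$, and restrict them to $D(0,3t_0)$. The first measures have bounded mass by (iii), and the second have bounded densities by \eqref{rad}. Along a subsequence they converge weakly to measures $\mu_\infty$ and $\nu_\infty$. Each $\zeta\in D(0,2t_0)$ in the support of $\mu_\infty$ is a limit of transported nodes, whose own masses tend to $0$. So \eqref{disc} and lower semicontinuity give
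\[
\int_0^r\mu_\infty(D(\zeta,s))\frac{ds}s\le\int_0^r\nu_\infty(D(\zeta,s))\frac{ds}s<\infty\qquad(0<r<t_0).
\]
By the differentiation theorem \cite[Theorem 2.12]{Ma}, the ratio $\nu_\infty(D(\zeta,s))/\mu_\infty(D(\zeta,s))$ has a limit $\ell(\zeta)$ as $s\to0$ for $\mu_\infty$-a.e. $\zeta$, and $\ell\,\mu_\infty\le\nu_\infty$. The last display forces $\ell\ge1$. Thus $\mu_\infty\le\nu_\infty$ on $D(0,2t_0)$. The functions $\Theta$ form a compact family, so the claim follows.

We now use local potentials, as in \cite{BO,Ou}, but on a scale which is $o(\psi)$. Choose a positive $t(r)$ decreasing to $0$, with $rt(r)$ increasing and $e(z)\le t(|z|)^4$ for large $z$. Let $\rho(w)=t(|w|)\psi(w)$ for large $w$, continued by a constant. Then $\nabla\rho\to0$ at infinity. Let $\vartheta$ be a smooth radial probability density supported in the unit disc, and let $k=\ln|\cdot|-\vartheta*\ln|\cdot|$, so that $-\ln^+(1/|z|)\le k(z)\le0$. Set
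\[
U_0(z)=\sigma p(z)+\int k\Bigl(\frac{z-w}{\rho(w)}\Bigr)\,d(\mu-\nu)(w).
\]
For large $z$, only points $w\in D(z,2\rho(z))$ contribute, and $\rho(w)/\rho(z)\to1$ for them. By \eqref{small}, $U_0\le(\sigma+o(1))p$. Moreover
\[
\Delta U_0-2\pi\mu=-2\pi\int\frac1{\rho(w)^2}\vartheta\Bigl(\frac{z-w}{\rho(w)}\Bigr)\,d(\mu-\nu)(w).
\]
This function is locally bounded. For large $z$ the kernel is $C\rho(z)^{-3}$-Lipschitz in $w$, so the right side is at least $-Ct^{-3}e(z)p/\psi^2\ge-Ct\,p/\psi^2$, where $t=t(|z|)$.

Let $r_j=\min(\delta_j,\rho(z_j))$. On $D(z_j,r_j)$ we have $p=(1+o(1))p(z_j)$, and $|z-z_k|\ge|z_j-z_k|/2$ for $k\ne j$. So for large $j$, on the annulus $r_j/2\le|z-z_j|\le r_j$,
\[
U_0\ge\sigma p-N^*(z_j,4\rho(z_j))-m_j\ln\frac{2\rho(z_j)}{r_j}\ge(\sigma-o(1))p(z_j),
\]
by (iii), \eqref{small} and \eqref{sep}.

Given data as in (ii), let $F=\sum_j\mathcal X(|z-z_j|/r_j)\sum_lw_{j,l}(z-z_j)^l$, where $\mathcal X$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Then $|F|\le e^{(\sigma+o(1))p}$. Since $\rho\ge c/|z|$, \eqref{sep} gives $\ln(1/r_j)=o(p(z_j))$, and hence $|\db F|e^{-U_0}\le e^{o(p)}$.

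Choose $\Psi$ with $\Psi(0)=0$ such that $\Psi'$ decreases slowly to $0$ and $\sqrt x\,\Psi'(x)$ increases. Then $p\Psi'(p)\le\Psi(p)=o(p)$, the function $\Psi(p)$ is subharmonic, and by \eqref{rad}
\[
\Delta\Psi(p)\ge\bigl(\Psi'(p)+p\Psi''(p)\bigr)p/\psi^2\ge\tfrac12\Psi'(p)\,p/\psi^2\qquad(|z|>r_0).
\]
Put $U=U_0+\Psi(p)+C\ln(1+|z|^2)$. If $\Psi'$ decreases slowly enough and $C$ is large, then
\[
\Delta U\ge2\pi\mu,\qquad U\le(\sigma+o(1))p,\qquad\int|\db F|^2e^{-2U}<\infty .
\]
Solve $\db v=\db F$ by (H) with the weight $U$. The poles of $U$ force $v$ to vanish to order $m_j$ at $z_j$, so the entire function $f=F-v$ interpolates the data. For every $\eps>0$ we have $\int|f|^2e^{-2(\sigma+\eps)p}<\infty$. The mean value inequality on $D(z,1/p(z))$ then gives $|f|\le e^{(\sigma+o(1))p}$.
\end{proof}

\end{document}
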